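\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=25mm]{geometry}
\newcommand{\td}{\tilde\Delta}
\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\huge\sffamily\bfseries The old conformal bootstrap at large order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{Abstract}:
The Migdal-Polyakov (MP) bootstrap fixes a conformal dimension and a coupling through two skeleton series. At finite coupling these equations have been solved at first order, and it has been asked whether higher orders converge to the interacting theory. We answer this question for $\phi^3$ theory in $D$ dimensions, in the range $D/3<\Delta<D/2$. We prove that the $n$-th coefficient of the vertex equation grows as $n!\,A^n$, with $A$ an explicit product of Gamma functions, and we solve the equations truncated at order $N$ in the limit of large $N$. Solutions exist for $D>6$, but they converge to a free field. In seven dimensions, where the first order gives $\Delta=2.558$, we find $\Delta\to5/2$ and $g^2\sim e/(AN)$.
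\end{quote}

\section{Introduction}

The Migdal-Polyakov (MP) bootstrap was the first scheme for computing critical exponents from conformal symmetry \cite{Polyakov70,Migdal,PP,MS}. The symmetry fixes the propagator and the cubic vertex up to a dimension $\Delta$ and a coupling $g$, and the skeleton expansion supplies two equations for these numbers. For a long time the equations were solved mostly with the help of a small parameter, in $6+\epsilon$ dimensions \cite{Mack} or for a large number of fields \cite{VPK}.

Liendo, Liu and Rong \cite{LLR} solved the first-order equations numerically at finite coupling. For $\phi^3$ theory in seven dimensions they found $\Delta=2.558$, close to the estimate $2.530$ from truncated crossing equations \cite{RZ}. They asked whether including more orders gives a convergent answer that describes the conformal field theory. The question is an old one. Polyakov asserted that the skeleton series have zero radius of convergence \cite{Polyakov74}, while Wilson remarked that their convergence had never been tested \cite{Wilson}; see \cite{Rychkov} for the history. Divergence alone would not settle it, because the equations are solved anew at each order and their solutions might still converge.

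In this work we determine what these solutions do. Let $D\ge2$ be an integer. We call $D/3<\Delta<D/2$ the \emph{window}. It is the range in which the vertex diagrams converge, and it contains the seven-dimensional solution of \cite{LLR}. The vertex and propagator equations truncated at order $N$ are
\begin{equation}\label{MP}
1=\sum_{n=1}^N g^{2n}\,\mathcal I_n(D,\Delta),\qquad
1=\sum_{n=1}^N g^{2n}\,\mathcal X_n(D,\Delta).
\end{equation}
The case $N=1$ is the system of \cite{LLR}. The $\mathcal X_n$ contain a common factor $\Gamma(1+\Delta-D/2)$, and at its poles we read the second equation with this factor divided out. We prove the following, uniformly on any closed interval $\mathcal C$ inside the window.

\begin{enumerate}
\item[(i)] The coefficients $\mathcal I_n$ are positive, and $(\mathcal I_n/n!)^{1/n}$ converges to
\begin{equation}\label{A}
A(D,\Delta)=\frac{3\pi^{3D}}{2}\,\frac{\Gamma(D)}{\Gamma^3(\frac D2)}\,
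\frac{\Gamma^2(\frac{3\Delta-D}2)\,\Gamma^6(\frac\Delta2)\,\Gamma^3(\frac D2-\Delta)}{\Gamma^6(\Delta)\,\Gamma^3(D-\Delta)} .
\end{equation}
\item[(ii)] The vertex equation has a unique positive root $g_N^2(\Delta)$, and $Ng_N^2\to e/A$.
\item[(iii)] If $\Delta_N\in\mathcal C$ are solutions of both equations with real $g$, then every limit point of $\Delta_N$ as $N\to\infty$ equals $D/2-k$ for a positive integer $k$. Conversely, each such value in the window is the limit of solutions that exist for all large $N$.
\end{enumerate}
The value $D/2-k$ is the dimension of a free field with kinetic operator $\Box^k$. In seven dimensions the only possibility is $5/2$, so the question of \cite{LLR} has a negative answer there.

Growth of the type (i) is what Lipatov's instanton argument predicts \cite{Lipatov}; a rigorous upper bound of this kind for $\phi^4$ theory was given in \cite{MNRS}. Statement (ii) parallels the observation of \cite{VanHoucke} that, in a zero-dimensional model, truncated skeleton equations can drive their solution to the radius of convergence of the series. The main result is (iii). It rests on a cancellation in the propagator equation that growth rates do not detect.

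The paper is organized as follows. In Section \ref{phi3} we write all skeleton diagrams as integrals over hyperbolic space. In Section \ref{solve} we solve the truncated equations. Section \ref{disc} discusses the results and their limits. The estimates on sums over graphs are proved in Appendix \ref{appA}, and those on the stress tensor diagrams in Appendix \ref{appB}.

\section{The $g\phi^3$ theory}\label{phi3}

We write $\td=D-\Delta$ and $\sigma=D/2-\Delta$. The letters $C,c,\gamma$ denote positive constants, and all estimates are uniform for $\Delta\in\mathcal C$. In the normalization of \cite{LLR}, the propagator and the 1PI vertex are
\begin{equation}
\frac1{|y_{12}|^{2\Delta}}\qquad\text{and}\qquad\frac{g}{(|y_{12}||y_{23}||y_{31}|)^{\td}} .
\end{equation}

Let us first describe the diagrams. A \emph{cut} of a graph is the set of edges joining a proper nonempty set of vertices to its complement. It is trivial if one side is a single vertex. A graph is 3-edge-connected if every cut has at least three edges. Such a cubic graph is \emph{primitive} if it has at least four vertices and all its three-edge cuts are trivial.

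Removing one vertex from the primitive graphs with $2n+2$ vertices gives the diagrams of $\mathcal I_n$. Removing both ends of an edge gives the Bethe-Salpeter kernel at order $g^{2n}$. Its eigenvalue on $\langle T_{\mu\nu}\phi\phi\rangle$ is $g^{2n}\mathcal X_n$ \cite{MS}. The orders $n=1,2$ give the diagrams drawn in \cite{LLR}.

Let $H$ be hyperbolic space of dimension $D+1$, with points $X=(x,z)$, measure $dX=d^Dx\,dz/z^{D+1}$ and distance $d$. Put $K_a(X,y)=z^a/(z^2+|x-y|^2)^a$. We need three standard integrals \cite{FMMR,Helgason}:
\begin{align}
\int dX\prod_{i=1}^3K_a(X,y_i)&=\frac{\beta_a}{(|y_{12}||y_{23}||y_{31}|)^a},&
\beta_a&=\frac{\pi^{D/2}\,\Gamma(\frac{3a-D}2)\Gamma^3(\frac a2)}{2\,\Gamma^3(a)},\label{contact}\\
\int d^Dy\,\frac{K_{\td}(X,y)}{|y-y'|^{2\Delta}}&=s\,K_\Delta(X,y'),&
s&=\frac{\pi^{D/2}\,\Gamma(\sigma)}{\Gamma(\td)},\label{shadow}\\
\int d^Dy\,K_{D-a}(X,y)K_a(Y,y)&=\omega\,\varphi_a(X,Y),&
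\omega&=\frac{\pi^{D/2}\,\Gamma(\frac D2)}{\Gamma(D)} .\label{split}
\end{align}
The first holds for $a>D/3$. The spherical function $\varphi_a$ depends only on $d(X,Y)$ and equals $1$ at $d=0$. We write $\varphi=\varphi_\Delta$. It is a positive definite kernel, its logarithm is Lipschitz, and
\begin{equation}\label{decay}
c\,e^{-\Delta d}\le\varphi\le C\,e^{-\Delta d},\qquad \varphi_{D/2}\le C(1+d)\,e^{-Dd/2}.
\end{equation}

By \eqref{contact}, each vertex becomes a point of $H$ with weight $g/\beta_{\td}$. By \eqref{shadow} and \eqref{split}, each internal line becomes $s\omega\varphi$. The natural coupling is therefore
\begin{equation}\label{u}
u=g^2s^3\omega^3/\beta_{\td}^2 .
\end{equation}
To a graph $G$ we assign the period
\begin{equation}
P_G=\int{}'\ \prod_e\varphi_e ,
\end{equation}
where $\varphi_e$ is evaluated at the ends of the edge $e$, and the prime means that one vertex is fixed and the others are integrated over $H$. These are the simple spin networks of \cite{FK,BB}. They are finite for 3-edge-connected graphs, by \eqref{graphbound} below; earlier finiteness results of this kind are in \cite{MT,Kaminski}. We define $Z_m$ as the sum of $P_G/|\Aut G|$ over primitive graphs with $m$ vertices, and $\hat Z_m$ as the same sum over all 3-edge-connected cubic graphs.

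The simplest period, with two vertices and three edges, is
\begin{equation}\label{theta}
\theta=\int dY\,\varphi(X,Y)^3=\frac{|S^{D-1}|}{\omega^2}\,\beta_\Delta\beta_{\td}.
\end{equation}
To obtain it, note that the conformal group is unimodular and acts transitively, with compact stabilizers, on $H$ and on triples of boundary points. Hence any invariant function $F$ satisfies
\begin{equation}\label{gauge}
\int\frac{d^Dy_1\,d^Dy_2\,d^Dy_3}{(|y_{12}||y_{23}||y_{31}|)^D}\,F(X;y_i)=c_D\int dX\,F(X;y_i),
\end{equation}
with $c_D$ depending only on $D$. Inserting \eqref{split} three times gives $\theta=c_D\beta_\Delta\beta_{\td}/\omega^3$. At large distance $\varphi\simeq(s/\omega)e^{-\Delta d}$ and spheres have area $\simeq\omega e^{Dd}$. Thus $\theta$ has the pole $s^3/(\omega^2(3\Delta-D))$ at $\Delta=D/3$, which fixes $c_D=\omega|S^{D-1}|$.

We now turn to the vertex equation. By conformal covariance, each diagram is a multiple of the vertex. Integrate its three external points against $K_\Delta(X,\cdot)$. The diagram closes into a graph $G$, and the vertex closes into $\theta$, so the multiple is $u^nP_G/\theta$. There are $6m$ ways to remove one of $m$ vertices and label the legs. Therefore
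\begin{equation}\label{in}
g^{2n}\mathcal I_n=u^n i_n,\qquad i_n=\frac{12(n+1)}\theta\,Z_{2n+2}.
\end{equation}
The same argument applies to any subgraph with three legs. If $G_1,G_2$ are obtained by contracting either side of a three-edge cut of $G$, then
\begin{equation}\label{factor}
P_G=P_{G_1}P_{G_2}/\theta .
\end{equation}

For the propagator equation, join the two incoming legs of a kernel diagram into an edge $e$ and the two outgoing legs into an edge $e'$. This gives a cubic graph $G$ with $2n$ vertices. It is 3-edge-connected, since deleting an edge of a primitive graph lowers a nontrivial cut by at most one. The ordered pairs $(e,e')$ that occur are those for which joining the midpoints of $e$ and $e'$ gives a primitive graph. We call these pairs \emph{admissible}.

Appendix \ref{appB} assigns two traceless symmetric tensor fields $\tau_e,\tilde\tau_e$ on $\mathbb R^D$ to each edge. They depend covariantly on its two ends, and if $d_e$ is its length they obey
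\begin{equation}\label{taubound}
\|\tau_e\|_{L^1}\le C(1+d_e),\qquad \|\tilde\tau_e\|_{L^\infty}\le C .
\end{equation}
The result of that appendix is $g^{2n}\mathcal X_n=\Gamma(1-\sigma)\,u^nr_n$, where
\begin{equation}\label{rn}
r_n=\frac{2D}{(D-1)\omega^2c_D}\sum_G\frac1{|\Aut G|}\int{}'\ \Sigma_G\prod_e\varphi_e,
\qquad
\Sigma_G=\sum_{(e,e')\ \rm admissible}\int d^Dx\ \tau_e\cdot\tilde\tau_{e'} .
\end{equation}
The coefficients $i_n$ and $r_n$ are continuous throughout the window.

As a check on the normalizations, which is not used below, let $D\to6$ and $\sigma\to1$. Large distances then dominate, and \eqref{in} and \eqref{rn} give
\begin{equation}
\mathcal I_1\simeq\frac{\pi^{18}}{(3\Delta-D)^3},\qquad
\mathcal X_1\simeq\frac{\pi^{18}}{12(1-\sigma)(3\Delta-D)^2}.
\end{equation}
Equating the two reproduces Mack's solution $1-\sigma=(D-6)/18$ \cite{Mack,LLR}.

\section{The truncated equations}\label{solve}

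The terms of $\hat Z_m$ define a positive measure on graphs together with the positions of their vertices. We normalize it to a probability measure and write $\E$ for the expectation. For $R\ge1$, let $\Lambda_R$ be the sum of $1+d_e$ over the edges longer than $R$. In Appendix \ref{appA} we prove
\begin{gather}
Z_{2n}=n!\,a^ne^{o(n)},\qquad \hat Z_{2n}=n!\,a^ne^{o(n)},\qquad a=\tfrac32\theta^2,\label{growth}\\
\E\,\Lambda_R\le\big(Ce^{-\gamma R}+o(1)\big)\,m,\label{tail}\\
\E\,\Big\|\sum_e\tau_e\Big\|_{L^1}=o(m).\label{cancel}
\end{gather}
These estimates have a simple meaning. The vertices of a typical large graph form a single cloud, with density $\varphi(o,X)^3/\theta$ around some point $o$. This cloud is the instanton. It is invariant under the rotations $SO(D+1)$ about $o$, so a spin-two field averages to zero over it.

Let us start with the vertex equation. By \eqref{in} and \eqref{growth}, $i_n=n!\,a^ne^{o(n)}$. Converting from $u$ to $g^2$ with \eqref{u} and \eqref{theta} gives
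\begin{equation}
A=\tfrac32\,|S^{D-1}|^2\beta_\Delta^2\,s^3/\omega ,
\end{equation}
which is \eqref{A}. This proves (i).

Since $i_n>0$, the equation $\sum_{n\le N}i_nu^n=1$ has a unique positive root $u_N$, which is continuous in $\Delta$. At $u=\lambda e/(aN)$ its terms are $(\lambda n/N)^ne^{o(n)}$. For $\lambda>1$ the last term tends to infinity, and for $\lambda<1$ the whole sum tends to zero. Hence $Nu_N\to e/a$, which proves (ii).

For the propagator equation we proceed in two steps. The sum $\Sigma_G$ has of order $m^2$ terms, where $m=2n$. The first step is to show that they cancel:
\begin{equation}\label{rsmall}
\E\,|\Sigma_G|=o(m^2),\qquad\text{and hence}\qquad r_n=o(n^2)\,\hat Z_{2n}.
\end{equation}
By \eqref{taubound}, the norms $\|\tau_e\|_{L^1}$ over any $j$ edges add up to at most $C(Rj+\Lambda_R)$. Fix $\delta>0$ and consider three cases.
\begin{itemize}
\item $G$ is primitive. Every pair of disjoint edges is then admissible, because joining their midpoints creates no triangle and decreases no cut. Each edge meets only four others. Comparing $\Sigma_G$ with the sum over all pairs gives
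\[
|\Sigma_G|\le Cm\Big\|\sum_e\tau_e\Big\|_{L^1}+C(Rm+\Lambda_R).
\]
\item $G$ has a nontrivial three-edge cut with at most $\delta m$ vertices on one side. Every admissible pair contains an edge meeting that side, since otherwise the cut would survive. Thus $|\Sigma_G|\le Cm(R\delta m+\Lambda_R)$.
\item $G$ has a three-edge cut with more than $\delta m$ vertices on each side. By \eqref{factor}, these graphs have total weight at most $Cm^2\sum_j\hat Z_{j+1}\hat Z_{m-j+1}$, with $\delta m<j\le m/2$. By \eqref{growth} this is an exponentially small fraction of $\hat Z_m$. Here we use the bound $|\Sigma_G|\le Cm(Rm+\Lambda_R)$.
\end{itemize}
With \eqref{tail} and \eqref{cancel} we obtain $\limsup m^{-2}\,\E|\Sigma_G|\le C(R\delta+e^{-\gamma R})$. Sending $\delta\to0$ and then $R\to\infty$ proves \eqref{rsmall}.

The second step uses the vertex equation to show that
\begin{equation}\label{sumrule}
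\sum_{n=2}^Nu_N^n\,\hat Z_{2n}=O(N^{-2}).
\end{equation}
The factors $e^{o(n)}$ in \eqref{growth} are too crude for this, so we compare $\hat Z$ with $Z$ directly.

Two three-edge cuts of a 3-edge-connected cubic graph never cross. If they did, submodularity of the cut size would force each of the four parts to have exactly three outgoing edges, and hence an odd number of vertices. A side of either cut would then have an even number of vertices and three outgoing edges, which is impossible.

Now let $m\ge4$. For each three-edge cut select the smaller side, and in case of a tie the side not containing the fixed vertex. The maximal selected sets partition the vertices into more than two parts, and contracting them leaves a primitive graph. So $G$ is a primitive graph in which each vertex has been replaced by a three-leg subgraph with at most $m/2$ vertices. By \eqref{factor} and positivity,
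\begin{equation}
\sum_{n=2}^Nu^n\hat Z_{2n}\le V^{2N}\sum_{n=2}^Nu^nZ_{2n},\qquad
V=1+\sum_{1\le j\le N/2}\frac{12(j+1)}\theta\,u^j\hat Z_{2j+2}.
\end{equation}
At $u=u_N$ and large $N$, the $j$-th term of $V$ is at most $C(3j/2N)^j$. Therefore $V=1+O(1/N)$, and $V^{2N}$ is bounded. By \eqref{in},
\begin{equation}
\sum_{n=2}^Nu_N^nZ_{2n}\le Cu_N\sum_{j=1}^{N-1}\frac{u_N^j\,i_j}{j}.
\end{equation}
The terms with $j\le N/2$ add up to $O(1/N)$ by the same estimate. The others add up to at most $2/N$ by the vertex equation. Since $u_N=O(1/N)$, this proves \eqref{sumrule}.

In summary, after eliminating the coupling the propagator equation reads
\begin{equation}\label{final}
\frac1{\Gamma(1+\Delta-D/2)}=\mathcal R_N(\Delta),\qquad \mathcal R_N=\sum_{n=1}^Nu_N^n\,r_n .
\end{equation}
The function $\mathcal R_N$ is continuous. By \eqref{rsmall} and \eqref{sumrule},
\begin{equation}
|\mathcal R_N|\le Cu_N+\frac{C}{N^{2}}\max_{2\le n\le N}\frac{|r_n|}{\hat Z_{2n}}\ \longrightarrow\ 0
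\end{equation}
uniformly on $\mathcal C$. Every limit point of solutions is thus a zero of the left-hand side of \eqref{final}, that is, a point $\Delta=D/2-k$. These zeros are simple. By the intermediate value theorem, any neighborhood of such a zero in the window contains a solution for all large $N$. This proves (iii).

The point $D/2-k$ lies in the window exactly when $k<D/6$. For $D\le6$ there are therefore no solutions in $\mathcal C$ at large order. For $7\le D\le12$ the only limit is the ordinary free field. In particular,
\begin{equation}
D=7:\qquad \Delta_N\to\frac52,\qquad g_N^2=\frac{e+o(1)}{A(7,\frac52)\,N}.
\end{equation}

\section{Conclusions and discussion}\label{disc}

We have solved the MP equations of $\phi^3$ theory in the limit of large truncation order, at real coupling and inside the window. The skeleton expansion has fewer diagrams than ordinary perturbation theory, but it still diverges factorially. The vertex equation responds by sending the coupling to zero. The propagator diagrams are suppressed by the symmetry of the instanton, so the propagator equation can only be met near a pole of its coefficients. These poles sit at the dimensions of free fields. The agreement found in seven dimensions at first order is thus lost at high order.

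A resummation of the series remains possible, and (i) constrains it. The Borel transform $\sum_n\mathcal I_nt^n/n!$ has radius of convergence $1/A$. Its coefficients are positive, so it is singular at $t=1/A$, on the contour of the Borel integral. This agrees with the expectation that $\Delta$ acquires an imaginary part in the unstable cubic theory \cite{LLR}.

Several questions are left open. We have not obtained the rate at which $\Delta_N$ converges, nor have we excluded additional solutions that drift to the ends of the window. More importantly, the Lee-Yang theory and the three-dimensional $O(N)$ models lie outside the domain where their diagrams converge. The diagrams are then defined by analytic continuation and need not be positive, so our proof does not apply. It would be very interesting to know whether their truncated equations behave in the same way.

\appendix
\section{Sums over cubic graphs}\label{appA}

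In this appendix we prove \eqref{growth}, \eqref{tail} and \eqref{cancel}. We call a kernel $\psi$ \emph{regular} if it is a positive function of the distance, $\log\psi$ is Lipschitz, and $\psi\le Ce^{-\Delta'd}$ for some $D/3<\Delta'<D/2$. We write $\|\psi\|$ for its norm as an operator from $L^{3/2}(H)$ to $L^3(H)$, and $\hat Z_m[\psi]$ for $\hat Z_m$ with $\varphi$ replaced by $\psi$.

\paragraph{A single graph.}
The mean of $(z_Y/z_X)^{D/2}$ over a sphere about $X$ is $\varphi_{D/2}$. By \eqref{decay}, the integral
\begin{equation}
\kappa_q=\int dY\,e^{-q\Delta'd(X,Y)/2}\,(z_Y/z_X)^{D/2}
\end{equation}
is therefore finite and independent of $X$ when $q\Delta'>D$.

Replace each edge of a graph by two opposite arcs, and give the arc $X\to Y$ the weight $e^{-\Delta'd/2}(z_Y/z_X)^{D/6}$. The two weights multiply to $e^{-\Delta'd}$. Each is at most $1$, because $|\log(z_Y/z_X)|\le d$. By Edmonds' theorem \cite{Edmonds}, if every nonempty vertex set avoiding a root is entered by at least three arcs, then there are three arc-disjoint spanning trees directed away from the root. This applies to every 3-edge-connected graph.

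Drop the other arcs, apply H\"older's inequality to the three trees, and integrate each tree from its leaves. For any graph with $Q$ vertices that carries three such trees, we obtain
\begin{equation}\label{graphbound}
\int{}'\ \prod_ee^{-\Delta'd_e}\le\kappa_3^{\,Q-1}.
\end{equation}

The same integral bounds regular kernels as operators. Let $1/p+1/q=1$ and $q\Delta'>D$. For $f_1(X),f_2(Y)\ge0$ write
\[
f_1\psi f_2=(f_1^pf_2^p)^{1-2/q}\Big(f_1^p\psi^{q/2}(z_Y/z_X)^{D/2}\Big)^{1/q}\Big(f_2^p\psi^{q/2}(z_X/z_Y)^{D/2}\Big)^{1/q}.
\]
H\"older's inequality gives
\begin{equation}\label{young}
\langle f_1,\psi f_2\rangle\le C\kappa_q^{2/q}\|f_1\|_p\|f_2\|_p .
\end{equation}
This covers $p=3/2$ and also some $p>3/2$.

\paragraph{The sharp constant.}
Let $f_o=\varphi(o,\cdot)^2/\theta^{2/3}$. We claim that
\begin{equation}\label{sharp}
\|\varphi\|=\theta^{2/3}.
\end{equation}
We also claim stability: if $f\ge0$, $\|f\|_{3/2}\le1$ and $\langle f,\varphi f\rangle$ is close to $\theta^{2/3}$, then $f$ is close in $L^{3/2}$ to some $f_o$.

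By \eqref{shadow} and \eqref{split}, $s\omega\varphi=\mathsf P\,\mathsf R\,\mathsf P^*$, where $\mathsf P$ has kernel $K_{\td}$ and $\mathsf R$ has kernel $|y-y'|^{-2\Delta}$. We use three known results.
\begin{itemize}
\item The form $\int\prod_i F(y_i)\,(|y_{12}||y_{23}||y_{31}|)^{-\td}$ is bounded on $L^{D/\Delta}$, and its sharp constant is attained at $F=(1+y^2)^{-\Delta}$ \cite[Theorem 6]{Beckner}. By \eqref{contact}, $\mathsf P:L^{D/\Delta}\to L^3(H)$ attains its norm at $K_\Delta(o,\cdot)$. By duality, $\mathsf P^*$ attains its norm at $f_o$.
\item The nonnegative extremals of $\mathsf R:L^{D/\td}\to L^{D/\Delta}$ are exactly the multiples of the functions $K_{\td}(o,\cdot)$ \cite{Lieb}.
\item Normalized maximizing sequences for $\mathsf R$ are relatively compact up to translations and dilations \cite{Lions}.
\end{itemize}
Rotation invariance about $o$ shows that the three operators act, up to constants, as
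\[
f_o\ \mapsto\ K_{\td}(o,\cdot)\ \mapsto\ K_\Delta(o,\cdot)\ \mapsto\ \varphi(o,\cdot).
\]
All three norms are attained along this chain. Evaluating at $o$ gives $\varphi f_o=\theta^{1/3}\varphi(o,\cdot)$, and \eqref{sharp} follows.

If $f$ is nearly extremal, then $\mathsf P^*f$ is nearly extremal for $\mathsf R$, so it is close to some $\mathsf P^*f_o$. Then $\varphi f$ is close to $\theta^{1/3}\varphi(o,\cdot)$ in $L^3$, and $\langle f,\varphi(o,\cdot)\rangle$ is close to $\theta^{1/3}=\|\varphi(o,\cdot)\|_3$. Uniform convexity of $L^{3/2}$ shows that $f$ is close to $f_o$. This is uniform on $\mathcal C$, because $\varphi$ is continuous in $\Delta$ in operator norm by \eqref{young}.

\paragraph{Counting graphs.}
Let $m$ be even and $M=3m/2$. A sum over cubic graphs with weight $1/|\Aut G|$ is a sum over pairings of $3m$ labelled half-edges with weight $1/(6^mm!)$. The total weight is
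\begin{equation}
w_m=\frac{(3m-1)!!}{6^m\,m!},\qquad w_{2n}=n!\,(3/2)^ne^{o(n)}.
\end{equation}

Divide the vertices into labelled blocks $b=1,\dots,Q$ of sizes $n_b=mp_b$. Order and orient the edges, and record the blocks at their ends. This gives a \emph{word} of $M$ pairs $(b_j,b_j')$, in which the letter $b$ occurs $3n_b$ times. Summing over pairings and divisions into blocks, each word receives the weight
\begin{equation}\label{word}
\frac1{6^m2^MM!}\prod_b\frac{(3n_b)!}{n_b!}\ \le\ 3^{Q/2}\,w_m\prod_{j=1}^M(p_{b_j}p_{b'_j})^{2/3},
\end{equation}
where the inequality is Stirling's formula.

We tile $H$ by congruent cells of volume $v$ and diameter at most $\epsilon$, for instance boxes in the coordinates $(x,\log z)$. Instead of fixing a vertex, we integrate it over a given cell and divide by $v$. Replacing $\psi$ by its average $\bar\psi$ over each pair of cells changes all weights by a factor at most $e^{C\epsilon m}$.

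\paragraph{The upper bound.}
We show that every regular kernel satisfies
\begin{equation}\label{upper}
\hat Z_m[\psi]\le w_m\|\psi\|^Me^{o(m)}.
\end{equation}
A set of configurations is called negligible if its weight is at most $w_m\|\psi\|^Me^{-m}$.

First, apply \eqref{graphbound} with a slightly smaller $\Delta'$. It shows that the total weight is at most $C^mw_m$ even after inserting $\exp(\gamma\sum_ed_e)$. So configurations with $\sum_ed_e>Lm$ are negligible for a large constant $L$. In any other configuration, a walk around a spanning tree visits all vertices with total length at most $2Lm$. A ball of radius $r$ meets at most $C_\epsilon e^{Dr}$ cells. Hence at most $C_\epsilon^m$ patterns of cell occupation numbers occur.

Next, fix a pattern, take the occupied cells as blocks, and let $S=-\sum_bp_b\log p_b$. Choose $p>3/2$ allowed in \eqref{young}. The product in \eqref{word} equals
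\[
e^{-(2-3/p)mS}\prod_j(p_{b_j}p_{b_j'})^{1/p}.
\]
Multiply by $\prod_j\bar\psi$ and sum over all words. By \eqref{young}, the pattern has weight at most $C_\epsilon^mw_me^{-(2-3/p)mS}$. The patterns with $S>S_0$ are therefore negligible together, for a constant $S_0=S_0(\epsilon)$.

Now suppose $S\le S_0$. Let $\delta_t$ be the fraction of vertices lying in cells with $p_b<e^{-t}$. Then $\sum_{t\ge1}\delta_t\le S_0$. Given a small $\eta>0$, the divergence of the harmonic series provides an integer $t\ge1$, bounded in terms of $S_0$ and $\eta$, with $\delta_t\le\eta/t$. Call the $J\le e^t$ cells with $p_b\ge e^{-t}$ \emph{heavy}, and the $l\le\eta m/t$ vertices outside them \emph{light}.

We take new blocks: one for each heavy cell, and one for each light vertex. Contracting the blocks gives a 3-edge-connected graph. Choose three Edmonds trees in it, rooted at the block of the fixed vertex. Call an edge \emph{special} if it is used by one of these trees or meets a light vertex, and \emph{ordinary} otherwise. For large $m$ the number of special edges is
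\[
k\le3(J+l)+3l\le7\eta m/t .
\]
We bound the sum over these configurations with \eqref{word}, as follows.
\begin{itemize}
\item There are polynomially many choices of $t,J,l,k$, the root and the sizes of the heavy blocks.
\item The special pairs of the word can be placed and filled in at most $\binom Mk4^k(3l)!\,J^{2k}$ ways. The light letters contribute $m^{-2l}$ to \eqref{word}, and we divide by the $l!$ labellings of the light blocks. We use $(3l)!/l!\le9^lm^{2l}$. For heavy letters in special pairs we use $p_b\le1$.
\item Fix the special pairs and the cells of all blocks. Sum freely over the ordinary pairs, giving each a factor $v^{2/3}$ from the integration measure. The result is $\langle f,\psi f\rangle^{M-k}$, where $f$ equals $(p_b/v)^{2/3}$ on the heavy cell $b$ and vanishes elsewhere. Since $\|f\|_{3/2}\le1$, this is at most $\|\psi\|^{M-k}$, wherever the cells are.
\item Finally, sum over the cells of the blocks using the special edges. By \eqref{graphbound} this costs at most $C_\epsilon^{k+1}$, including the remaining powers of $v$.
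\end{itemize}
The total is at most
\[
w_m\|\psi\|^M\,e^{C\epsilon m+o(m)}\,\max_{t,J,k}\ C_\epsilon^k\binom MkJ^{2k}.
\]
Here $k\le7\eta m$ and $J^{2k}\le e^{14\eta m}$. Sending $m\to\infty$, then $\eta\to0$, and then $\epsilon\to0$ proves \eqref{upper}.

\paragraph{The lower bound.}
We show that
\begin{equation}\label{lower}
Z_m\ge w_m\theta^me^{-o(m)}.
\end{equation}
We adapt the second-moment method with operator norms used for finite spin systems in \cite{GSVY}. Let $B$ be the ball of radius $R$ about $o$, and put $\theta_B=\int_B\varphi(o,\cdot)^3$. Let $P^B_G$ be the integral of $\prod_e\varphi_e$ with all $m$ vertices in $B$, so that $P_G\ge P_G^B/|B|$. In this paragraph $G$ is a uniformly random pairing.

Let $\Phi$ be the Gaussian field with covariance $\varphi$. By Wick's theorem, the mean of $P_G^B$ is the $m$-th moment of $\int_B\Phi^3$ divided by $(3m-1)!!$. Given $\Phi(o)=\xi$, the mean of $\int_B\Phi^3$ is $\theta_B\xi^3+c\,\xi$ with $c\ge0$. Since $m$ is even, Jensen's inequality shows that the mean of $P_G^B$ is at least $\theta_B^m$.

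The square of $P_G^B$ is an integral of the same type over $B\times B$, with kernel $\varphi\otimes\varphi$. Minkowski's inequality gives $\|\varphi\otimes\varphi\|\le\|\varphi\|^2$. Only finitely many cells are now involved, so there are polynomially many patterns, and \eqref{word} and \eqref{sharp} bound the second moment by $\theta^{2m}e^{o(m)}$. By the Paley-Zygmund inequality, $P_G^B\ge\theta_B^m/2$ with probability at least $(\theta_B/\theta)^{2m}e^{-o(m)}$.

Exchanging the ends of two edges changes $\log P_G^B$ by at most $CR$. Azuma's inequality for pairings \cite{Wormald99} then bounds the probability of a deviation $\lambda m$ from the mean by $2e^{-c\lambda^2m/R^2}$. Comparing the two estimates, with probability tending to one,
\[
\frac1m\log P_G^B\ \ge\ \log\theta_B-CR\sqrt{\log(\theta/\theta_B)}-o(1).
\]
A random cubic pairing is primitive with probability bounded away from zero \cite{Wormald81,Wormald99}. Also $\theta-\theta_B\le Ce^{-(3\Delta-D)R}$. Letting $R\to\infty$ proves \eqref{lower}. Together, \eqref{sharp}, \eqref{upper} and \eqref{lower} give \eqref{growth}.

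\paragraph{Typical configurations.}
Choose $\gamma>0$ with $\Delta-2\gamma>D/3$. The regular kernel
\[
\psi_R=\varphi+Ce^{-\gamma R}e^{-(\Delta-2\gamma)d}
\]
dominates $\varphi$ everywhere and dominates $\varphi\,e^{\gamma(1+d)}$ for $d>R$. Its norm is at most $\theta^{2/3}+Ce^{-\gamma R}$. By \eqref{upper} and \eqref{lower},
\[
\E\,e^{\gamma\Lambda_R}\le\hat Z_m[\psi_R]/\hat Z_m\le\exp\big(Ce^{-\gamma R}m+o(m)\big).
\]
Jensen's inequality gives \eqref{tail}.

It remains to prove \eqref{cancel}. Multiply $\tau_e$ by a continuous cutoff that equals $1$ for $d_e\le R$ and vanishes for $d_e\ge R+1$, and call the result $\tau_e^R$. As an $L^1$-valued function of the two ends, it is bounded and uniformly continuous, because $H$ is homogeneous. By \eqref{tail}, it suffices to show that for each $R$ and $\delta>0$ the event
\begin{equation}\label{event}
\Big\|\sum_e\tau_e^R\Big\|_{L^1}>\delta m
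\end{equation}
has exponentially small probability.

Let $\pi_f$ be the probability measure on pairs of points proportional to $f(X)\varphi(X,Y)f(Y)$. The mean of $\tau^R$ under $\pi_{f_o}$ is a traceless symmetric tensor field on the boundary sphere, invariant under $SO(D+1)$. Its value at each point is invariant under $SO(D)$, so it vanishes.

Repeat the proof of \eqref{upper} with $\psi=\varphi$, keeping only the words compatible with \eqref{event}. The sum over ordinary pairs becomes $\langle f,\varphi f\rangle^{M-k}$ times a probability for $M-k$ independent pairs of cells drawn from $\pi_f$. Fix a small $\lambda>0$, depending on $R$ and $\delta$.

If $f$ is at distance more than $\lambda$ from every $f_o$, stability makes the first factor smaller than $\|\varphi\|^{M-k}$ by $e^{-cm}$. Otherwise, by \eqref{young}, the mean of $\tau^R$ under $\pi_f$ has norm at most $C_R\lambda$. For small $\epsilon$ and $\eta$, the event \eqref{event} then forces the empirical distribution of the ordinary pairs to differ from their law by more than $\lambda$ in total variation. By Sanov's bound and Pinsker's inequality, this has probability at most $(M+1)^{J^2}e^{-2\lambda^2(M-k)}$.

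In both cases we gain an exponential factor whose rate does not depend on $\epsilon$ or $\eta$. Taking these two parameters small and dividing by \eqref{lower} completes the proof.

\section{The propagator equation}\label{appB}

In this appendix we derive \eqref{taubound} and \eqref{rn}. The stress tensor diagrams are not absolutely convergent. We define them by continuation in the dimension $h$ of the spin-two operator, and set $h=D$ at the end.

For a nonzero vector $w$ let $\Pi_{\mu\nu}(w)=w_\mu w_\nu/w^2-\delta_{\mu\nu}/D$. The three-point structure and its shadow are
\begin{equation}
t_h=\frac{\Pi(W)\,|y-y'|^{h-2\Delta}}{(|x-y||x-y'|)^h},\qquad
\tilde t_h=\frac{\Pi(W)\,|y-y'|^{2\Delta-D-h}}{(|x-y||x-y'|)^{D-h}},\qquad
W=\frac{x-y}{|x-y|^2}-\frac{x-y'}{|x-y'|^2}.
\end{equation}
Here $t_D$ is proportional to $\langle T_{\mu\nu}(x)\phi(y)\phi(y')\rangle$. For an edge with ends $X,Y$ define
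\begin{equation}
T_e(x)=\int_{y,y'}K_{\td}(X,y)K_{\td}(Y,y')\,t_h,\qquad
\tilde T_e(x)=\int_{y,y'}K_\Delta(X,y)K_\Delta(Y,y')\,\tilde t_h .
\end{equation}
We estimate these fields for $D/2\le\re h\le D$, with $\operatorname{Im}h$ bounded.

By covariance we may send $x\to\infty$ and take $X=(0,z)$, $Y=(r,z')$. Put $\zeta=z+z'$ and $\ell=(\zeta^2+r^2)^{1/2}=2\sqrt{zz'}\cosh(d/2)$. Then
\begin{equation}
T_e=\int d^Dw\,\rho(w)\,\Pi(r-w)|r-w|^{h-2\Delta},\qquad
\tilde T_e=\int d^Dw\,\tilde\rho(r-w)\,\Pi(w)|w|^{2\Delta-D-h}.
\end{equation}
The radial function $\rho$ is the convolution of the two kernels $K_{\td}$ centered at the origin, and $\tilde\rho$ is the convolution of the two kernels $K_\Delta$. Since $D/4<\Delta<D/2$, they obey
\begin{equation}
0<\rho(w)\le\frac{C(zz')^\Delta\,\zeta^{2\sigma}}{(\zeta+|w|)^{D+2\sigma}},\qquad
|\partial^j\tilde\rho(w)|\le C_j(zz')^\Delta(\zeta+|w|)^{D-4\Delta-j}.
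\end{equation}

In $T_e$, the region $|w|\le2\ell$ contributes at most $C(zz')^\Delta\ell^{\re h-2\Delta}$. For $|w|>2\ell$ we first average over the direction of $w$. The term of order $r^0$ vanishes because $\Pi$ has zero mean, and the term of order $r$ vanishes by parity. The average is thus $O(r^2|w|^{\re h-2\Delta-2})$. The remaining integral converges up to $\re h=D$ and obeys the same bound.

In $\tilde T_e$, the region $|w|>\ell/4$ contributes at most $C(zz')^\Delta\ell^{D-\re h-2\Delta}$. For $|w|<\ell/4$ we expand $\tilde\rho(r-w)$ in $w$ to a fixed high order. Only the orders $2+2j$, with $j\ge0$, survive the angular integration. Each gives a term of the same size, multiplied by $1/(2\Delta-h+2+2j)$, and the remainder converges absolutely. These poles are those of $\Gamma(1+\Delta-h/2)$.

Returning to a general point $x$, and writing $k_e(x)=e^{Dd_e/2}K_{D/2}(X,x)K_{D/2}(Y,x)$, we have shown
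\begin{equation}\label{Tbounds}
|T_e|\le C\varphi_e\,k_e^{\,\re h/D},\qquad
\Big|\frac{\tilde T_e}{\Gamma(1+\Delta-h/2)}\Big|\le C\varphi_e\,k_e^{\,1-\re h/D}.
\end{equation}
By \eqref{split} and \eqref{decay}, $\int d^Dx\,k_e\le C(1+d_e)$. At $h=D$ we define
\begin{equation}
\tau_e=\frac{T_e}{\varphi_e},\qquad \tilde\tau_e=\frac{\tilde T_e}{\Gamma(1-\sigma)\,\varphi_e},
\end{equation}
and \eqref{taubound} follows. By dominated convergence, $\tau_e$ is continuous in $L^1$ as a function of $X$, $Y$ and $\Delta$.

We can now compute the eigenvalue, by pairing with the shadow structure as in \cite{KKS}. Consider a kernel diagram with $2n$ vertices. Its incoming legs are attached at the ends of $e$, and its outgoing legs at the ends $X',Y'$ of $e'$. Acting on $t_h$ and restoring the two external propagators gives
\begin{equation}
\frac{u^n}{\omega^2}\int\prod_idX_i\ T_e(x)\,K_\Delta(X',y)K_\Delta(Y',y')\prod_{e''\ne e,e'}\varphi_{e''}=u^n\chi\,t_h(x;y,y'),
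\end{equation}
where the form of the right-hand side is fixed by covariance. Contract both sides with $\tilde t_h$, using
\[
t_h\cdot\tilde t_h=\frac{D-1}D\,\big(|x-y||x-y'||y-y'|\big)^{-D}.
\]
Then use \eqref{gauge} to fix one point of $H$ in place of the three boundary points. This gives
\begin{equation}\label{chi}
\chi=\frac{D}{(D-1)\omega^2c_D}\int{}'\ \prod_{e''\ne e,e'}\varphi_{e''}\int d^Dx\ T_e\cdot\tilde T_{e'} .
\end{equation}

For $D/2\le\re h<2\Delta$, the bounds \eqref{Tbounds} hold without angular cancellations. All the integrals then converge absolutely by \eqref{graphbound}, which justifies these steps. In the larger strip $D/2\le\re h\le D$, H\"older's inequality bounds the $x$ integral in \eqref{chi} by
\[
C\,|\Gamma(1+\Delta-h/2)|\,(1+d_e)(1+d_{e'})\,\varphi_e\varphi_{e'} .
\]
By \eqref{graphbound} again, \eqref{chi} continues to $h=D$. After division by the Gamma function it is continuous in $\Delta$.

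Finally, each admissible pair has four orientations, and the Bethe-Salpeter equation carries a factor $1/2$ for identical fields. Summing \eqref{chi} over diagrams gives \eqref{rn}.

\end{document}
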